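\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}{Example}
\newtheorem*{claim}{Claim}
\newtheorem*{namedtheorem}{\theoremname}
\newcommand{\theoremname}{}
\newenvironment{named}[1]{\renewcommand{\theoremname}{#1}\begin{namedtheorem}}{\end{namedtheorem}}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\D}{\partial}
\DeclareMathOperator{\Wh}{Wh}

\begin{document}

\title[Non-geometric one-relator presentations]{Non-geometric one-relator presentations of hyperbolic 3-manifold groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Masters conjectured that a one-relator group is the fundamental group of an orientable 3-manifold if and only if its relator is represented by a simple closed curve on the boundary of a handlebody. We give hyperbolic counterexamples in every rank $n\ge 2$. Their relators do not even become simple in a finite cover.
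\end{abstract}
\maketitle

\section{Introduction}

Let $F_n$ be the free group of rank $n$. An element $w\in F_n$ is \emph{geometric} if $F_n$ can be identified with the fundamental group of an orientable handlebody $V$ in such a way that $w$ is represented by a simple closed curve on $\D V$. Attaching a 2-handle along this curve yields a 3-manifold with fundamental group $F_n/\langle\!\langle w\rangle\!\rangle$. This paper is about whether a one-relator presentation can define a 3-manifold group for any other reason. Questions of this kind go back to Waldhausen \cite{Wa}, and Masters proposed the following answer.

\begin{conj}[Masters {\cite[Conjecture 1.5]{Mas}}]\label{masters}
The group $\langle x_1,\dots,x_n\mid w\rangle$ is the fundamental group of an orientable 3-manifold if and only if $w$ is geometric.
\end{conj}

The conjecture does not specify which 3-manifold the curve should produce, and this matters. McCool and Pietrowski \cite{MP} found many inequivalent one-relator presentations of torus knot groups, and Boileau, Rost and Zieschang \cite{BRZ} showed that such presentations need not come from Heegaard splittings of the knot exterior. The relators of \cite{MP} are nevertheless geometric: they describe other Seifert manifolds with the same fundamental group. For a hyperbolic knot, rigidity leaves no room for this phenomenon. Heusener and Weidmann \cite{HW} proved that hyperbolic two-bridge knot groups have infinitely many Nielsen classes of generating pairs, but a generating pair need not carry a one-relator presentation.

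We show that Conjecture \ref{masters} is false. It remains false if `geometric' is weakened to \emph{virtually geometric} in the sense of Gordon and Wilton \cite{GW}, that is, if $w$ is only required to become geometric in a finite cover.

\begin{example}\label{ex1}
For integers $m,k\ge 2$, set
\[
w_{m,k}=\big(y\,s^k\,y^{-1}s^{-k}\,y^{-1}s^k\,y\,s^{-k}\big)^m s^{-1}.
\]
Then
\begin{itemize}
\item $\langle s,y\mid w_{m,k}\rangle$ is the group of the hyperbolic twist knot in $S^3$ with $2mk+2$ crossings,
\item $w_{m,k}$ is not virtually geometric.
\end{itemize}
\end{example}

The smallest case is the knot $10_1$, with a relator of length $25$. A single group can have many such relators.

\begin{example}\label{ex2}
For every $j$ there are a hyperbolic knot $K\subset S^3$ and $j$ elements of $F_2$ such that
\begin{itemize}
\item each is the relator of a one-relator presentation of the group of $K$,
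\item none is virtually geometric,
\item no automorphism of $F_2$ takes one to another or to its inverse.
\end{itemize}
\end{example}

The failure is not caused by cusps, nor is it special to two generators.

\begin{example}\label{ex3}
For every $n\ge 3$ there is $w\in F_n$ such that
\begin{itemize}
\item $F_n/\langle\!\langle w\rangle\!\rangle$ is the fundamental group of a compact orientable hyperbolic 3-manifold with totally geodesic boundary,
\item $w$ is not virtually geometric.
\end{itemize}
\end{example}

Our main theorem says that this behavior is typical in natural families of Dehn fillings. Call a compact 3-manifold \emph{hyperbolic} if the complement of its boundary tori has a complete finite volume hyperbolic metric with totally geodesic boundary.

\begin{thm}\label{main}
Let $N$ be the exterior of a 1-bridge knot in an orientable handlebody of genus $n-1\ge 1$, and assume that $N$ is hyperbolic. Then there is a density one set of slopes $\sigma$ on the boundary torus of the knot for which
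\begin{itemize}
\item the Dehn filling $N(\sigma)$ is hyperbolic, and
\item $\pi_1N(\sigma)\cong F_n/\langle\!\langle w\rangle\!\rangle$ for some $w$ that is not virtually geometric.
\end{itemize}
\end{thm}

For $n=2$ the theorem applies to the exterior of any hyperbolic two-bridge link. Masters arrived at his conjecture from the case of fibered manifolds, for which \cite{Mas} announces a proof. We will see that Theorem \ref{main} gives counterexamples among fibered manifolds too.

The construction is short. The group $\pi_1N$ has a presentation $\langle u,A\mid [u,W]\rangle$ in which $u$ and $W$ generate the peripheral subgroup. After filling, $u$ becomes a power $t^p$ of the core $t$ of the new solid torus. For every divisor $m$ of $p$, the subgroup $\langle t^m\rangle*F(A)$ of the free group $\langle t\rangle*F(A)$ still maps onto the filled group, and the kernel is again the normal closure of one element. If $m$ is neither $1$ nor $p$, this relator usually runs along the generator $t^m$ in too many different ways to fit on a surface.

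We do not decide the related question of whether every 3-manifold with one-relator fundamental group is obtained from \emph{some} handlebody by attaching one 2-handle. All the manifolds above are of this form.

Section \ref{sec:prelim} contains the two tools we use, a rewriting lemma for presentations and a planarity criterion. Examples \ref{ex1} and \ref{ex2} follow directly from these in section \ref{sec:examples}. In section \ref{sec:longitudes} we extract combinatorial information about $W$ from the hyperbolicity of $N$. This is used in section \ref{sec:main} to prove Theorem \ref{main}, from which we deduce Example \ref{ex3}.

\section{Preliminaries}\label{sec:prelim}

Throughout, $A$ is a finite nonempty set, $F(A)$ is the free group on $A$, and $A^{\pm}=A\cup A^{-1}$.

\subsection{Virtually geometric words}
Let $F$ be a free group of finite rank at least $2$. Represent a nontrivial element $w\in F$ by a loop in a rose. Given a finite index subgroup $F'\subset F$, the components of the pullback of this loop to the corresponding cover determine finitely many conjugacy classes in $F'$, the \emph{elevations} of $w$. We say that $w$ is \emph{virtually geometric} if some such $F'$ can be identified with the fundamental group of a handlebody so that the elevations are represented by disjoint simple closed curves on the boundary.

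Geometric words are virtually geometric, and both notions are invariant under automorphisms of $F$. Allowing non-orientable handlebodies does not change the second notion, since one can pass to the orientation cover.

\subsection{Primitive elements and roots}
Let $p\ge 1$ and $q$ be coprime integers, and set
\begin{equation}\label{primitive}
P_{p,q}(X,Y)=\prod_{i=1}^{p}YX^{-e_i},\qquad
e_i=\Big\lfloor\frac{iq}{p}\Big\rfloor-\Big\lfloor\frac{(i-1)q}{p}\Big\rfloor .
\end{equation}
This word is part of a basis of $F(X,Y)$; see \cite{OZ}. The quotient by its normal closure is therefore infinite cyclic. Comparing exponent sums, we see that this normal closure is also that of $\{[X,Y],\,Y^pX^{-q}\}$. If $p\ge 2$ and $e=\lfloor q/p\rfloor$, then each $e_i$ equals $e$ or $e+1$, and both values occur.

For a word $W$ in $u$ and $A$, write $W(g)$ for the result of substituting $g$ for $u$. Define
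\[
G_W(p,q)=\langle u,A\mid [u,W],\ W^pu^{-q}\rangle=\langle u,A\mid P_{p,q}(u,W)\rangle .
\]

\begin{lem}\label{roots}
Suppose that $p=mk$ with $m,k\ge 1$, and that $q$ is coprime to $p$. Then
\[
G_W(p,q)\cong\big\langle s,A\ \big|\ P_{m,q}\big(s,W(s^k)\big)\big\rangle .
\]
\end{lem}

\begin{proof}
We first check that for every word $W$ and every coprime pair $(p,q)$,
\begin{equation}\label{core}
G_W(p,q)\cong\langle t,A\mid t^q=W(t^p)\rangle .
\end{equation}
Choose integers $i,j$ with $ip+jq=1$. In $G_W(p,q)$ the element $t=u^iW^j$ satisfies $t^p=u$ and $t^q=W$. Conversely, in the group on the right of \eqref{core}, put $u=t^p$. Then $W(u)=t^q$ commutes with $u$, and we have $W^p=u^q$ and $u^iW^j=t$. These substitutions define mutually inverse homomorphisms.

Now let $W'(s)=W(s^k)$. Since $W'(t^m)=W(t^p)$, applying \eqref{core} twice gives $G_W(p,q)\cong G_{W'}(m,q)$, as required.
\end{proof}

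The Tietze transformation \eqref{core} is of the kind used by McCool and Pietrowski \cite{MP}. Relators that are primitive in a subgroup of rank two also play a central role in work of Linton \cite{Li}. What is useful to us is that \eqref{core} can be undone using any divisor of $p$.

\subsection{Whitehead graphs and planarity}
Let $F=\langle s\rangle*F(A)$ and let $w\in F$ be nontrivial and cyclically reduced. A \emph{cyclic subword} of $w$ is a finite subword of $\cdots www\cdots$. The \emph{Whitehead graph} $\Wh(w)$ has vertex set $A^\pm\cup\{s,s^{-1}\}$, with an edge joining $x^{-1}$ to $x'$ whenever $xx'$ is a cyclic subword of length two.

We also need an infinite graph $\Theta(w)$, which records how $w$ runs along the axis of $s$. Its vertex set is $\Z\times A^\pm$. For every cyclic subword $xs^jx'$ of $w$ with $x,x'\in A^\pm$ and $j\in\Z$, possibly $j=0$, and for every $i\in\Z$, there is an edge joining
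\[
(i,x^{-1})\quad\text{to}\quad(i+j,x').
\]
Repeated edges are identified. An infinite graph will be called planar if all its finite subgraphs are.

\begin{lem}\label{planar}
Assume that $\Wh(w)$ is connected and has no cut vertex. If $w$ is virtually geometric, then $\Theta(w)$ is planar.
\end{lem}

This is a version of the planarity obstruction due to Otal \cite{Ot} and Cashen \cite{Ca}. The first words that are not virtually geometric were found by Manning \cite{Man}, also using non-planar Whitehead graphs, and the claim below appears in a similar form in \cite{CM}. We give a direct proof of the statement we need.

\begin{proof}
A \emph{line} will mean the axis of a conjugate of $w$ in the Cayley tree of $F$. A \emph{branch} is the set of ends of the tree lying beyond an oriented edge; it is open and closed in $\D F$. Let $B(i,x)$ be the branch consisting of the ends that begin with $s^ix$. These branches are pairwise disjoint, and for every edge of $\Theta(w)$ there is a line with one end in each of the two corresponding branches.

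\begin{claim}
Let $B$ be a branch and $f:B\to\{0,1\}$ a continuous function. If $f$ agrees on the two ends of every line with both ends in $B$, then $f$ is constant.
\end{claim}

By compactness, $f$ is constant on every sufficiently deep sub-branch of $B$. Suppose that it is constant on each immediate sub-branch of some branch $B'\subset B$. These sub-branches correspond to all but one of the vertices of $\Wh(w)$, and two of them are joined by a line whenever the corresponding vertices are adjacent. Since $\Wh(w)$ remains connected after a vertex is deleted, $f$ is constant on $B'$. The claim follows by descending induction on depth.

Assume now that $w$ is virtually geometric, and let $F'$ and an orientable handlebody $V$ be as in the definition. Uniformize $V$ by a Schottky group. Its limit set $\Lambda\subset S^2$ is identified with $\D F'=\D F$, and $\D V=(S^2\setminus\Lambda)/F'$. The curves representing the elevations lift to disjoint open arcs in $S^2\setminus\Lambda$. For each line $\ell$, one of these arcs compactifies to a closed arc $\gamma_\ell$ with the same endpoints as $\ell$. Distinct axes in a free group have no common end, so the arcs $\gamma_\ell$ are pairwise disjoint.

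For each $\epsilon>0$, only finitely many $\gamma_\ell$ have diameter greater than $\epsilon$. Indeed, the lifted arcs fall into finitely many $F'$-orbits, so consider distinct translates $g_i\gamma$ of one of them. Multiplying $g_i$ on the right by elements of the stabilizer of $\gamma$, we may assume that $g_i^{-1}$ does not accumulate at either endpoint of $\gamma$. By the convergence property of Kleinian groups, a subsequence of $(g_i)$ then converges uniformly on $\gamma$ to a constant.

For a vertex $v=(i,x)$ of $\Theta(w)$, let $X_v\subset S^2$ be the union of $B(i,x)$ and all arcs $\gamma_\ell$ with both endpoints in $B(i,x)$. By the previous paragraph $X_v$ is compact, and by the claim it is connected. The sets $X_v$ are pairwise disjoint.

Given a finite subgraph of $\Theta(w)$, choose for each of its edges an arc $\gamma_\ell$ joining the two corresponding branches. This arc meets $X_v$ only if $v$ is an endpoint of the edge. Thicken the finitely many relevant sets $X_v$ to disjoint compact connected subsurfaces of $S^2$ with the same property. Shorten each arc so that only its endpoints lie in these subsurfaces. Finally, join the endpoints lying on each subsurface by an embedded star in that subsurface. The result is an embedding of the subgraph in $S^2$.
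\end{proof}

\subsection{One-bridge knots}\label{bridge}
Let $H$ be an orientable handlebody of genus $n-1$. A knot in $H$ is \emph{1-bridge} if it is obtained by pushing $\alpha\cup\beta$ into the interior, where $\beta$ is a properly embedded boundary parallel arc and $\alpha\subset\D H$ is an arc with the same endpoints. Let $N$ be the exterior of such a knot, and let $T\subset\D N$ be the torus around the knot.

The exterior $V$ of $\beta$ in $H$ is a handlebody of genus $n$, and the meridian $u$ of $\beta$ is part of a basis $\{u\}\cup A$ of $\pi_1V$. The annulus around $\beta$ and a band along $\alpha$ together form a one-holed torus $T_0\subset\D V$. Attaching a 2-handle to $V$ along $\D T_0$ produces $N$ and caps off $T_0$ to $T$. If $\{u,W\}$ is a basis of $\pi_1T_0$, it follows that
\begin{equation}\label{exterior}
\pi_1N=\langle u,A\mid[u,W]\rangle,\qquad \pi_1T=\langle u,W\rangle .
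\end{equation}
The Dehn filling of $T$ along $W^pu^{-q}$ thus has fundamental group $G_W(p,q)$.

A set of slopes on $T$ has \emph{density one} if the proportion of primitive vectors in $[-R,R]^2\cap\Z^2$ that represent a slope in the set tends to $1$ as $R\to\infty$. This does not depend on the basis used to identify $H_1(T)$ with $\Z^2$.

\section{Examples}\label{sec:examples}

\begin{named}{Example \ref{ex1}}
For $m,k\ge2$, the word
\[
w_{m,k}=\big(y\,s^k\,y^{-1}s^{-k}\,y^{-1}s^k\,y\,s^{-k}\big)^m s^{-1}
\]
is not virtually geometric, and $\langle s,y\mid w_{m,k}\rangle$ is the group of the hyperbolic twist knot with $2mk+2$ crossings.
\end{named}

The Whitehead link is the two-bridge link of type $(8,3)$. Its group has the standard presentation \cite[Chapter 12]{BZ}
\[
\langle u,y\mid[u,\lambda]\rangle,\qquad \lambda=y\,u\,y^{-1}u^{-1}y^{-1}u\,y\,u^{-1},
\]
where $u$ and $\lambda$ are the meridian and the preferred longitude of one component. That component is unknotted, and filling it along $\lambda^pu^{-1}$ with $p\ge1$ gives the exterior in $S^3$ of the twist knot with $2p+2$ crossings. This is a two-bridge knot and not a torus knot, so it is hyperbolic \cite{Me}. Its group is $G_\lambda(p,1)$. Since $P_{m,1}(X,Y)=Y^mX^{-1}$, Lemma \ref{roots} gives
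\[
G_\lambda(mk,1)\cong\langle s,y\mid\lambda(s^k)^ms^{-1}\rangle=\langle s,y\mid w_{m,k}\rangle .
\]

In $\Wh(w_{m,k})$ each of $y,y^{-1}$ is adjacent to each of $s,s^{-1}$. This graph therefore contains a cycle through all four vertices, so it is connected and has no cut vertex.

As $m\ge2$, there are five kinds of cyclic subwords that contribute to $\Theta(w_{m,k})$. They and their edges are
\[
\begin{array}{lll}
y\,s^{k}\,y^{-1} &\quad& (i,y^{-1})\ \text{to}\ (i+k,y^{-1}),\\
y^{-1}s^{k}\,y && (i,y)\ \text{to}\ (i+k,y),\\
y^{-1}s^{-k}\,y^{-1} && (i,y^{-1})\ \text{to}\ (i+k,y),\\
y\,s^{-k}\,y && (i,y^{-1})\ \text{to}\ (i-k,y),\\
y\,s^{-k-1}\,y && (i,y^{-1})\ \text{to}\ (i-k-1,y).
\end{array}
\]
All these edges are distinct. Each changes the first coordinate by $\pm k$ or $\pm(k+1)$. Since $2k>k+1$, three such changes cannot sum to zero, so the graph has no triangles.

The subgraph spanned by the vertices with $1\le i\le R$ has $2R$ vertices and at least $5(R-k-1)$ edges. By Euler's formula, a simple planar graph with $2R$ vertices and no triangles has at most $4R$ edges. Taking $R$ large, we see that $\Theta(w_{m,k})$ is not planar. By Lemma \ref{planar}, $w_{m,k}$ is not virtually geometric.\qed

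\begin{named}{Example \ref{ex2}}
For every $j$, the group of some hyperbolic knot has $j$ two-generator one-relator presentations whose relators are not virtually geometric and are pairwise inequivalent under automorphisms of $F_2$ and inversion.
\end{named}

Take the words $w_{m,k}$ with $mk=2^{j+1}$ and $m,k\ge2$. There are $j$ of them, and by Example \ref{ex1} it only remains to see that they are inequivalent.

Up to inner automorphisms and permutations and inversions of the generators, a Whitehead automorphism of $F(s,y)$ fixes one generator and is given by $y\mapsto ys^{\pm1}$ or $s\mapsto sy^{\pm1}$. The word $w_{m,k}$ has $4m$ letters $y^{\pm1}$ and $4mk+1$ letters $s^{\pm1}$. Each of the four edges of its Whitehead graph between $y^{\pm1}$ and $s^{\pm1}$ arises from $2m$ positions in the cyclic word. The first type of automorphism therefore changes the cyclic length by $4m-2\cdot2m=0$, and the second changes it by $4mk+1-2\cdot2m>0$.

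By Whitehead's theorem \cite[Section I.4]{LS}, a cyclic word that no Whitehead automorphism shortens has minimal length in its orbit. The minimal lengths $4mk+1+4m$ of our words are distinct, so the words are inequivalent.\qed

\section{Shortest longitudes}\label{sec:longitudes}

Let $N$ be as in Theorem \ref{main}. Two operations on the word $W$ preserve both assertions in \eqref{exterior}: applying an automorphism of $\langle u\rangle*F(A)$ that fixes $u$, and multiplying on either side by a power of $u$. \emph{From now on, assume that $W$ is as short as possible under these operations.}

Since $\pi_1T\cong\Z^2$ injects into $\pi_1N$, the word $W$ is not a power of $u$. Hence its first letter $a$ and its last letter $b$ lie in $A^\pm$. Let $\Delta$ be the finite graph with vertex set $A^\pm$ that has an edge labeled $j$ from $x^{-1}$ to $x'$ for every subword $xu^jx'$ of $W$ with $x,x'\in A^\pm$ and $j\in\Z$. Here $W$ is \emph{not} read cyclically. An edge traversed backwards has the opposite label. In this section we prove:

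\begin{prop}\label{longitude}
With notation as above,
\begin{enumerate}
\item the graph $\Delta$ is connected;
\item some closed path in $\Delta$ has nonzero label sum;
\item if $k\ge2$ and $e_1,\dots,e_m$ are nonzero integers, then the Whitehead graph of
\[
w=W(s^k)s^{-e_1}\cdots W(s^k)s^{-e_m}
\]
is connected and has no cut vertex.
\end{enumerate}
\end{prop}

Hyperbolicity enters only through the fact that $\pi_1N$ has no nontrivial splitting over a trivial or infinite cyclic group. Such a splitting would give an essential surface in $N$ whose fundamental group lies in an edge group \cite[Section 2]{Sh}, and a hyperbolic manifold contains no essential sphere, disc or annulus.

\begin{proof}
(1) Suppose that $c:A^\pm\to\{0,1\}$ is nonconstant but is constant on each component of $\Delta$. Form a graph with two vertices $v_0,v_1$, a loop $u_i$ at $v_i$ for $i=0,1$, and an edge from $v_{c(x)}$ to $v_{c(x^{-1})}$ for each $x\in A$. By the definition of $\Delta$, the word $W$ can be read as a path in this graph, each $u$ standing for the loop at the current vertex. So $[u,W]$ can be read as a closed path. Attach a 2-cell along it to obtain a complex $Y$.

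Now attach an annulus to $Y$ along $u_0$ and $u_1$. Collapsing a spanning arc of the annulus from $v_0$ to $v_1$ shows that the resulting complex has fundamental group $\pi_1N$. Note that $u$ has infinite order in this group. If $Y$ is connected, then $\pi_1N$ is an HNN extension over $\langle u\rangle$. If $Y$ is disconnected, then the path $W$ stays in one component. The other component contains an edge $x\in A$, which does not occur in $W$ and so generates a free factor of $\pi_1N$. Both cases are impossible.

(2) If every closed path has label sum zero, there is $h:A^\pm\to\Z$ such that $j=h(x')-h(x^{-1})$ for every subword $xu^jx'$ of $W$. The automorphism given by
\[
u\mapsto u,\qquad x\mapsto u^{-h(x)}\,x\,u^{h(x^{-1})}\quad(x\in A^\pm)
\]
takes $W$ to $u^iW'u^{i'}$ with $W'\in F(A)$. Then $\pi_1N\cong\langle u,A\mid[u,W']\rangle$ is an HNN extension of $F(A)$ over $\langle W'\rangle$, which is again impossible.

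(3) We identify the vertices $s^{\pm1}$ of $\Wh(w)$ with $u^{\pm1}$. The word $w$ is cyclically reduced as written, and the edges of $\Wh(w)$ are:
\begin{itemize}
\item \emph{internal} edges, given by the subwords of $W$ of length two;
\item an edge from $u$ to $u^{-1}$, since $k\ge2$ and $W$ involves $u$ by (2);
\item \emph{end} edges, joining each of $a$ and $b^{-1}$ to at least one of $u^{\pm1}$.
\end{itemize}
Two vertices adjacent in $\Delta$ are either adjacent in $\Wh(w)$ or both adjacent to the edge from $u$ to $u^{-1}$. Thus $\Wh(w)$ is connected, by (1).

Suppose that $z$ is a cut vertex. Choose a function $c$ from the remaining vertices onto $\{0,1\}$ that is constant on each component of $\Wh(w)\setminus\{z\}$ and has $c(z^{-1})=0$. Set $c(z)=0$ and $Z=c^{-1}(1)$. Whatever $z$ is, we have $c(u)=c(u^{-1})$; call this value $\epsilon$. The formula
\[
\phi(x)=z^{c(x)-\epsilon}\,x\,z^{\epsilon-c(x^{-1})}\qquad\big(x\in A^\pm\cup\{u^{\pm1}\}\big)
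\]
defines an automorphism that fixes both $z$ and $u$.

Between consecutive letters $x,x'$ of $W$, the automorphism $\phi$ inserts $z^{c(x')-c(x^{-1})}$. This is trivial unless the corresponding internal edge joins $z$ to $Z$. In that case the inserted letter cancels $x$ or $x'$. Different insertions cancel different letters of $W$, since a letter $z$ is only cancelled from the left and a letter $z^{-1}$ only from the right. In addition, $\phi$ inserts $z^{c(a)-\epsilon}$ at the beginning of $W$ and $z^{\epsilon-c(b^{-1})}$ at the end.

Assume first that $z\in A^\pm$. Because of the end edges, the insertion at the beginning is trivial unless $\epsilon=1$ and $a=z$, and then it cancels $a$. Likewise the insertion at the end is trivial unless $\epsilon=1$ and $b^{-1}=z$, and then it cancels $b$. As $\Wh(w)$ is connected, some internal or end edge joins $z$ to $Z$. So at least one cancellation occurs and $\phi(W)$ is shorter than $W$, a contradiction.

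Assume now that $z=u^{\pm1}$. The insertions at the two ends are powers of $u$ and may be discarded. By minimality of $W$, no internal edge joins $Z$ to $z$. No edge at all joins $Z$ to $z^{-1}$. It follows that every edge of $\Delta$ with an endpoint in $Z$ has label zero and has its other endpoint in $Z$. Since $Z$ is a nonempty subset of $A^\pm$, this contradicts (1) and (2).
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:main}

We keep the notation of the previous section, and begin with an explicit condition on the slope.

\begin{prop}\label{explicit}
Let $p=mk$ with $m\ge2$ and $k\ge 1$, let $q$ be coprime to $p$, and set $e=\lfloor q/m\rfloor$. If $k$ divides none of
\[
e,\qquad e+1,\qquad 2e+1,
\]
then $w=P_{m,q}(s,W(s^k))$ is not virtually geometric.
\end{prop}

\begin{proof}
The hypothesis implies that $k>2$ and that $e$ and $e+1$ are nonzero. By \eqref{primitive}, the word $w$ has the form considered in Proposition \ref{longitude}(3), and both $e$ and $e+1$ occur among the exponents $e_i$. By Lemma \ref{planar}, it suffices to find a $K_{3,3}$ minor in $\Theta(w)$.

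Let $\Theta'\subset\Theta(w)$ consist of all the vertices and of the edges given by subwords of $W(s^k)$. Up to repeated edges, this is the $\Z$-cover of $\Delta$ determined by $k$ times the labels. The first coordinate is therefore constant modulo $k$ on each component of $\Theta'$; call its value the \emph{residue} of the component. By Proposition \ref{longitude}(1), every component contains vertices with every possible second coordinate. By Proposition \ref{longitude}(2), there is $D>0$ such that every component is invariant under the shift $\tau(i,x)=(i+D,x)$.

The cyclic subwords $bs^{-e}a$ and $bs^{-e-1}a$ of $w$ give edges of $\Theta(w)$ joining $(i,b^{-1})$ to $(i-e,a)$ and to $(i-e-1,a)$, for all $i$. A component $L_0$ of $\Theta'$ with residue $0$ is thus adjacent in $\Theta(w)$ to components with each of the residues
\[
-e,\qquad -e-1,\qquad e,\qquad e+1 .
\]
These are all nonzero modulo $k$. The only possible coincidences among them are $e\equiv-e$ and $e+1\equiv-e-1$, and these cannot both hold because $k>2$. Hence $L_0$ is adjacent to three other distinct components $L_1,L_2,L_3$.

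Choose a finite connected subgraph $C\subset L_0$ that is adjacent to all three. For large $r$, the subgraphs $C$, $\tau^rC$ and $\tau^{2r}C$ of $L_0$ are disjoint, and each of them is adjacent to $L_1$, $L_2$ and $L_3$. Replacing each $L_i$ by a large finite connected subgraph, we obtain a $K_{3,3}$ minor in a finite subgraph of $\Theta(w)$.
\end{proof}

\begin{named}{Theorem \ref{main}}
Let $N$ be the exterior of a 1-bridge knot in an orientable handlebody of genus $n-1\ge1$, and assume that $N$ is hyperbolic. For a density one set of slopes $\sigma$, the filling $N(\sigma)$ is hyperbolic and $\pi_1N(\sigma)\cong F_n/\langle\!\langle w\rangle\!\rangle$ with $w$ not virtually geometric.
\end{named}

\begin{proof}
By Thurston's hyperbolic Dehn filling theorem \cite{Th1}, applied if necessary to the double of $N$ along its geodesic boundary, $N(\sigma)$ is hyperbolic for all but finitely many $\sigma$.

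Call a pair of integers $(p,q)$ with $p\ge1$ \emph{good} if there is a factorization $p=mk$ with $m\ge2$ such that $k$ divides none of $e,e+1,2e+1$, where $e=\lfloor q/m\rfloor$. If $(p,q)$ is good and coprime, then Lemma \ref{roots} and Proposition \ref{explicit} give the required presentation for the filling along $W^pu^{-q}$. Coprime pairs have positive density, so it is enough to show that only $o(R^2)$ of the pairs with $1\le p\le R$ and $|q|\le R$ fail to be good.

Fix $B$, and suppose that $p$ has a prime factor $m\le B$. Put $k=p/m$. If $(p,q)$ is not good, then $e$ lies in one of at most three residue classes modulo $k$. So $q$ lies in one of at most $3B$ residue classes modulo $p$. The number of such pairs is at most
\[
\sum_{p\le R}3B\Big(\frac{2R}{p}+1\Big)=O(BR\log R).
\]
The integers $p$ with no prime factor at most $B$ have density $\prod(1-1/\ell)$, where the product is over the primes $\ell\le B$. This tends to $0$ as $B\to\infty$. Letting first $R$ and then $B$ tend to infinity proves the theorem.
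\end{proof}

\begin{named}{Example \ref{ex3}}
For every $n\ge3$ there is a word $w\in F_n$, not virtually geometric, such that $F_n/\langle\!\langle w\rangle\!\rangle$ is the fundamental group of a compact orientable hyperbolic 3-manifold with totally geodesic boundary.
\end{named}

Frigerio, Martelli and Petronio \cite[Section 1]{FMP} proved that for every $g\ge2$, the orientable handlebody of genus $g$ contains a 1-bridge knot with hyperbolic exterior. Apply Theorem \ref{main} to such a knot with $g=n-1$. The boundary of each filling is a single surface of genus $g$, so the hyperbolic fillings are compact with totally geodesic boundary.\qed

\begin{remark}
To obtain fibered counterexamples, let $N$ be the exterior of the two-bridge link $6^2_3$, of type $(12,5)$. This link is hyperbolic and has linking number $\pm2$. It is also fibered, since it bounds a plumbing of three Hopf bands. As the linking number is nonzero, the restriction $H^1(N;\Q)\to H^1(T;\Q)$ is an isomorphism. The classes of fibrations are the rational points of an open cone \cite{Th2}. Hence every slope in some open interval is the boundary slope on $T$ of a fibration of $N$, and this fibration extends over the corresponding filling. An interval of slopes has positive density, so infinitely many of these fibered fillings satisfy the conclusion of Theorem \ref{main}.
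\end{remark}

\end{document}
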